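\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\cP}{{\mathcal{P}}}

\title{A short proof of the degree criteria for independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When the vertices of a graph are partitioned into \emph{blocks}, an
\emph{independent transversal} (IT) is a choice of pairwise non-adjacent
vertices, one in every block. Haxell and Wdowinski determined the pairs
$(\alpha,\beta)$ for which an IT must exist whenever the blocks have size at
least $t$, all degrees are at most $\alpha t$, and the average degree in each
block is at most $\beta t$. We give a short, self-contained proof of their
theorem. A vertex weighting and the choice of a heaviest edge replace the
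structural analysis in the original proof, and the theorems of Haxell and of
Wanless and Wood, which that proof quotes, come out as special cases. The
examples for the converse are built by one induction.
\end{abstract}

\section{Introduction}

Let $G$ be a finite graph and let $\cP$ be a partition of $V(G)$, whose parts
we call \emph{blocks}. A \emph{transversal} of a set $S\subseteq\cP$ consists
of exactly one vertex from each block in $S$. An \emph{independent
transversal} (IT) of $G$ is a transversal of $\cP$ that spans no edge.

The best-known sufficient conditions for an IT compare the sizes of the blocks
with the degrees $d(v)$ of the vertices. Call $\cP$ \emph{$t$-thick} if no
block has fewer than $t$ vertices. For the maximum degree $\Delta(G)$,
Haxell~\cite{Ha1,Ha2} proved the following by a combinatorial argument, and
Szab\'o and Tardos~\cite{SzTa} showed that it is sharp.

\begin{thm}\label{max}
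If $\cP$ is $t$-thick and $\Delta(G)\le t/2$, then $G$ has an IT.
\end{thm}

Degrees may also be averaged over blocks. Let $b(G,\cP)$ be the largest value
of $\frac1{|U|}\sum_{v\in U}d(v)$ over $U\in\cP$. Wanless and
Wood~\cite{WaWo} obtained the next result by counting (see also Kang and
Kelly~\cite{KaKe}).

\begin{thm}\label{avg}
If $\cP$ is $t$-thick and $b(G,\cP)\le t/4$, then $G$ has an IT.
\end{thm}

\paragraph{Combining the two conditions.}
Groenland, Kaiser, Treffers and Wales~\cite{GKTW} proved that the constant
$1/4$ cannot be increased, and asked what happens when $\Delta(G)$ and
$b(G,\cP)$ are bounded simultaneously. Haxell and Wdowinski~\cite{HaWd}
answered the question in the following terms.

\begin{defi}
Let $0<\beta\le\alpha$. The pair $(\alpha,\beta)$ is \emph{good} if, for all
$t>0$, every graph $G$ with a $t$-thick partition $\cP$ satisfying
$\Delta(G)\le\alpha t$ and $b(G,\cP)\le\beta t$ has an IT.
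\end{defi}

\begin{thm}[Haxell and Wdowinski]\label{main}
Let $0<\beta\le\alpha$. Then $(\alpha,\beta)$ is good exactly when it
satisfies at least one of
\[
\text{\rm(i) }\ \alpha\le 1/2,\qquad
\text{\rm(ii) }\ \beta\le 1/4,\qquad
\text{\rm(iii) }\ \beta\le 2\alpha(1-\alpha).
\]
\end{thm}

The proof in~\cite{HaWd}, the only earlier one we know of, quotes
Theorems~\ref{max} and~\ref{avg} for (i) and (ii). For (iii) it combines the
topological Hall theorem~\cite{AhHa,Me1,Me2} with a structure theorem for
graphs whose independence complex has low connectedness. The structure theorem
is proved by applying an inequality of Meshulam~\cite{Me2} repeatedly to split
the graph into triples of sets, and then classifying, orienting and double
counting the edges. A further optimization turns it into a bound on edge
density.

\paragraph{Weights.}
Our proof needs no structure theorem, and it obtains (i), (ii) and (iii) from
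one statement. A weighting $w\colon V(G)\to[0,\infty)$ is \emph{admissible} if
\[
d(u)\,w(v)+d(v)\,w(u)\le 1\qquad\text{for every edge $uv$ of $G$.}
\]
We write $w(X)=\sum_{v\in X}w(v)$.

\begin{thm}\label{weighted}
If $G$ has an admissible weighting $w$ with $w(U)\ge1$ for every $U\in\cP$,
then $G$ has an IT.
\end{thm}

Two observations drive the argument. First, if an edge $xy$ maximizes
$w(x)+w(y)$, then admissibility forces $N(x)\cup N(y)$ to have weight at
most~$1$. Second, the weighting $w(v)=(2D-d(v))/(2D^2)$ is admissible whenever
$\Delta(G)\le D$, and the weight it gives a block depends only on the size and
average degree of that block.

For the converse in Theorem~\ref{main} we use the following examples.

\begin{thm}\label{examples}
Let $n$ and $D$ be integers with $n/2<D\le n$. There is a graph $G$ with a
partition $\cP$ into blocks of size $n$ such that $G$ has no IT,
$\Delta(G)\le D$, and
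\[
b(G,\cP)\le\max\left\{\frac{2D(n-D+1)}{n},\ \frac n4+1\right\}.
\]
\end{thm}

\paragraph{Sources of the ideas.}
Every result that we use is proved below, and no knowledge of topology is
needed. The framework is nevertheless that of Aharoni and Haxell~\cite{AhHa}
and Meshulam~\cite{Me1,Me2}, written out modulo~$2$. Lemma~\ref{hall} is the
homological Hall theorem, with the known parity proof
(see~\cite{DGMM,Wd}), and the inductive step of Lemma~\ref{fill} is Meshulam's
deletion and explosion argument. The closest result to
Theorem~\ref{weighted} is a criterion that Su and Zhu~\cite{SuZh} derive from
the same two tools and apply to total colouring. It gives an IT if every block
has weight at least $1$, and every nonempty subgraph $H$ without isolated
vertices has an edge $xy$ with $w(N_H(x)\cup N_H(y))\le1$. Our first
observation shows that Theorem~\ref{weighted} is an instance of their
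criterion. What we contribute is the two observations and the resulting route
to Theorem~\ref{main}. The graphs in Theorem~\ref{examples} are essentially
those of~\cite{GKTW,HaWd}. We assemble them in the opposite order, so that all
blocks have full size from the start and none has to be redistributed.

Section~\ref{sec-parity} contains the parity argument, and
Section~\ref{sec-weight} completes the proof of Theorem~\ref{weighted}. We
deduce Theorem~\ref{main} in Section~\ref{sec-main} and prove
Theorem~\ref{examples} in Section~\ref{sec-examples}. A few remarks follow in
Section~\ref{sec-remarks}.

\section{Parity and independent transversals}\label{sec-parity}

Regard the vertices of $G$ as commuting variables over $\mathbb F_2$, and
identify a set of vertices with the product of its elements, the empty set
being $1$. A \emph{$k$-chain} of $G$ is a sum, possibly empty, of distinct
independent sets of size $k$, which we call its \emph{terms}. Let $\partial$
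be the sum of the partial derivatives with respect to all the variables. Thus
$\partial$ is linear, obeys the product rule, and sends a set $I$ to
$\sum_{v\in I}(I\setminus\{v\})$.

Say that $G$ is \emph{$k$-fillable} if every $k$-chain $z$ of $G$ with
$\partial z=0$ equals $\partial c$ for some $(k+1)$-chain $c$ of $G$. For
$S\subseteq\cP$, let $G_S$ be the subgraph induced by the vertices of the
blocks in $S$. We abbreviate $S\setminus\{U\}$ to $S-U$.

\begin{lem}\label{hall}
If $G_S$ is $(|S|-1)$-fillable for every nonempty $S\subseteq\cP$, then $G$
has an IT.
\end{lem}

\begin{proof}
Starting from $c_\emptyset=1$, we choose for each $S\subseteq\cP$, in order of
size, an $|S|$-chain $c_S$ of $G_S$ with
\begin{equation}\label{eq-chain}
\partial c_S=\sum_{U\in S}c_{S-U}.
\end{equation}
The hypothesis allows this: the right side is an $(|S|-1)$-chain of $G_S$, and
applying $\partial$ to it gives $0$, since each $c_{S-U-W}$ arises twice.

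We claim that an odd number of terms of $c_S$ are transversals of $S$. Taking
$S=\cP$ then proves the lemma. The claim holds for $S=\emptyset$. For larger
$S$, fix $U\in S$ and count modulo~$2$ the transversals of $S-U$ on each side
of~\eqref{eq-chain}. On the right they occur only in $c_{S-U}$, so their
number is odd by induction. On the left, a term $I$ of $c_S$ contributes only
if it consists of a transversal of $S-U$ and one more vertex $v$. If $v\in U$,
then $I$ is a transversal of $S$ and contributes once. Otherwise $v$ shares
its block with another vertex of $I$; either of the two may be removed, so $I$
contributes twice. The claim follows.
\end{proof}

\section{Graphs with large weight}\label{sec-weight}

Note that an admissible weighting remains admissible on every subgraph,
because degrees can only decrease.

\begin{lem}\label{fill}
Let $k\ge0$ be an integer. If $G$ has an admissible weighting $w$ with
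$w(V(G))>k$, then $G$ is $k$-fillable.
\end{lem}

\begin{proof}
We use induction on the number of edges, for all $k$ at once. Let $z$ be a
$k$-chain of $G$ with $\partial z=0$.

Suppose first that $k=0$ or that $G$ has no edges. As $w(V(G))>0$, there is a
vertex $v$. Write $z=z_0+vz_1$, where $v$ occurs in neither $z_0$ nor $z_1$.
The terms of $\partial z$ without $v$ give $\partial z_0=z_1$. Hence
$z=\partial(vz_0)$, and $vz_0$ is a $(k+1)$-chain of $G$.

Otherwise choose an edge $xy$ with $w(x)+w(y)$ maximum. No neighbour of $x$ is
heavier than $y$, and no neighbour of $y$ is heavier than $x$, so
\begin{equation}\label{eq-edge}
w\bigl(N(x)\cup N(y)\bigr)\le d(x)\,w(y)+d(y)\,w(x)\le1.
\end{equation}
Therefore $H=G-(N(x)\cup N(y))$, which contains neither $x$ nor $y$, has
weight greater than $k-1$. By induction, $G-xy$ is $k$-fillable and $H$ is
$(k-1)$-fillable.

Take a $(k+1)$-chain $c$ of $G-xy$ with $\partial c=z$. Separating the terms
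that contain both $x$ and $y$, write $c=c_0+xy\,c_1$, where $c_0$ is a
$(k+1)$-chain of $G$ and $c_1$ is a $(k-1)$-chain of $H$. Then
\[
z=\partial c_0+(x+y)c_1+xy\,\partial c_1 .
\]
No term of $z$, $\partial c_0$ or $(x+y)c_1$ contains both $x$ and $y$, so
$\partial c_1=0$. Hence $c_1=\partial c_2$ for some $k$-chain $c_2$ of $H$.
Now $c_0+(x+y)c_2$ is a $(k+1)$-chain of $G$, and since $\partial(x+y)=1+1=0$,
\[
\partial\bigl(c_0+(x+y)c_2\bigr)=\partial c_0+(x+y)c_1=z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted}]
For nonempty $S\subseteq\cP$ the graph $G_S$ has weight at least $|S|$, so it
is $(|S|-1)$-fillable by Lemma~\ref{fill}. Now apply Lemma~\ref{hall}.
\end{proof}

\section{Degrees and the proof of Theorem~\ref{main}}\label{sec-main}

We discard the vertices of large degree and weight the others linearly in
their degree.

\begin{cor}\label{linear}
Let $D>0$. Then $G$ has an IT provided that every block $U$ satisfies
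\begin{equation}\label{eq-block}
\sum_{v\in U,\ d(v)\le D}\bigl(2D-d(v)\bigr)\ \ge\ 2D^2.
\end{equation}
\end{cor}

\begin{proof}
Let $H$ be the subgraph induced by the vertices with $d(v)\le D$, and give
them the weights $w(v)=(2D-d(v))/(2D^2)$, all degrees being taken in $G$. For
every edge $uv$ of $H$,
\[
d(u)\,w(v)+d(v)\,w(u)=1-\frac{(D-d(u))(D-d(v))}{D^2}\le1.
\]
Degrees in $H$ are no larger, so $w$ is admissible for $H$.
By~\eqref{eq-block}, each set $U\cap V(H)$ has weight at least $1$, and
Theorem~\ref{weighted} applies to $H$ with these sets as blocks.
\end{proof}

The second half of the next proof uses Theorem~\ref{examples}, which is
established in Section~\ref{sec-examples}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cP$ be $t$-thick, with $\Delta(G)\le\alpha t$ and $b(G,\cP)\le\beta t$.
In each case we verify~\eqref{eq-block} for an arbitrary block $U$.
\begin{itemize}
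\item[(i)] Take $D=t/2$. Every vertex of $U$ contributes at least $D$, so the
sum is at least $tD=2D^2$.
\item[(ii)] Take $D=t/2$. Every $v\in U$ contributes at least $2(D-d(v))$;
this includes the omitted vertices, for which that quantity is negative. So
the sum is at least $2|U|(D-t/4)\ge t^2/2=2D^2$.
\item[(iii)] Take $D=\alpha t$. No vertex is omitted and
$2\alpha-\beta\ge2\alpha^2$, so the sum is at least
$|U|(2\alpha-\beta)t\ge2\alpha^2t^2=2D^2$.
\end{itemize}
Thus each of the three conditions makes $(\alpha,\beta)$ good.

Now suppose that all three fail, and put $\gamma=\min\{\alpha,1\}$. Then
$\gamma>1/2$ and $\beta>\max\{2\gamma(1-\gamma),1/4\}$. For large $t$,
Theorem~\ref{examples} applies with $n=\lceil t\rceil$ and
$D=\lfloor\gamma t\rfloor$. It gives a graph $G$ with a $t$-thick partition
$\cP$ and no IT, such that $\Delta(G)\le\alpha t$ and
\[
b(G,\cP)\le\bigl(\max\{2\gamma(1-\gamma),1/4\}+o(1)\bigr)t .
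\]
This is at most $\beta t$ for every sufficiently large $t$, so
$(\alpha,\beta)$ is not good.
\end{proof}

\section{Building graphs without independent transversals}\label{sec-examples}

The idea is to keep a set of isolated vertices that meets every IT, and to
reduce its size one step at a time until it is empty.

\begin{proof}[Proof of Theorem~\ref{examples}]
Put $s=n-D+1$, so that $1\le s\le D$. For $j=n,n-1,\dots,0$ we build a graph
$G_j$ with blocks of size $n$, and a set $A_j$ of $j$ isolated vertices that
meets every IT of $G_j$. Let $G_n$ be a single block with no edges, and let
$A_n=V(G_n)$. To pass from $j$ to $j-1$, we add a new block, split into two
sets $X$ and $Y$, in one of two ways.
\begin{itemize}
\item[(a)] If $j>D$, let $|X|=s$ and $|Y|=D-1$. Choose $B\subseteq A_j$ with
$|B|=D$, add all edges between $X$ and $B$, and put
$A_{j-1}=(A_j\setminus B)\cup Y$. An IT that misses $A_j\setminus B$ meets
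$B$, so it avoids $X$ and meets $Y$.
\item[(b)] If $j\le D$, let $|X|=n-j+1$ and $|Y|=j-1$. Replace $G_j$ by
disjoint copies of itself, one for each $x\in X$ and each with its own blocks.
Join $x$ to all of $A_j$ in its copy, and put $A_{j-1}=Y$. An IT meets $A_j$
in every copy, so it avoids $X$ and meets $Y$.
\end{itemize}
Since $A_0$ is empty, $G=G_0$ has no IT.

Only isolated vertices receive new edges, so each vertex gets all its edges in
one step. A vertex of a set $X$ has degree $\min\{j,D\}$, and every other
vertex has degree $s$ or $1$. Hence $\Delta(G)\le D$. A copy of the first
block has degree sum at most $ns<2Ds$, and a block from step~(a) has degree
sum at most $sD+(D-1)s<2Ds$. In a block from step~(b) the vertices of $Y$ have
degree $1$, so the degree sum is
\[
(n-j+1)j+(j-1)=j(n+2-j)-1\le\frac{(n+2)^2}4-1=\frac{n^2}4+n.
\]
Dividing by $n$ gives the bound on $b(G,\cP)$.
\end{proof}

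\section{Concluding remarks}\label{sec-remarks}

The heaviest edge also gives a quick proof of the density bound
\cite[Theorem~8]{HaWd}. Let $\eta(G)$ be the connectedness of the independence
complex of $G$ plus $2$, so that an edgeless graph has $\eta=0$ if it has no
vertices and $\eta=\infty$ otherwise. With $H$ as in Lemma~\ref{fill},
Meshulam's inequality reads $\eta(G)\ge\min\{\eta(G-xy),\eta(H)+1\}$.
By~\eqref{eq-edge} and induction, as in~\cite{SuZh}, we get
$\eta(G)\ge w(V(G))$ for every admissible $w$. For the weights of
Corollary~\ref{linear} with $D=\Delta(G)>0$, this says that
$|E(G)|\ge D|V(G)|-D^2\eta(G)$.

For real homology, the same lower bound $w(V(G))$ also follows from the vector
domination theorem of Aharoni, Berger and Meshulam~\cite{ABM}. One represents
$v$ by the vector $P(v)\in\mathbb R^{E(G)}$ with entry $\sqrt{d(u)/d(v)}$ at
each edge $uv$ and zeros elsewhere. Admissibility then gives
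$\sum_u w(u)\,P(u)\cdot P(v)\le1$ for every $v$.

Theorem~\ref{weighted} also contains the criterion of Cambie, Haxell, Kang and
Wdowinski~\cite{CHKW} for a bipartite graph whose sides $A$ and $B$ are unions
of blocks. If the two sides have degrees at most $D_A$ and $D_B$, and blocks
of size at least $k_A$ and $k_B$, then their condition $D_A/k_B+D_B/k_A\le1$
makes the weighting equal to $1/k_A$ on $A$ and $1/k_B$ on $B$ admissible.

Finally, our argument concerns only the existence of an IT. It does not give
the lower bound on the number of ITs proved in~\cite{WaWo}, and we have not
addressed the separate stability results of~\cite{HaWd}.

\end{document}
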